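# Minimally tough graphs of linear minimum degree: a disproof of Kriesell's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriesell conjectured in 2003 that every minimally 1-tough graph has a vertex of degree 2. We show that for every sufficiently large $n$ there is a minimally 1-tough graph on $n$ vertices with minimum degree at least $n/60000$. The known upper bound $n/3+1$ therefore has the correct order of magnitude. More generally, we construct minimally $t$-tough graphs of linear minimum degree for every rational $t\ge 0.94$. This also proves a conjecture of Hasanvand.

## 1. Introduction

Graphs are finite and simple. We write $c(G)$ for the number of components of $G$ and $\delta(G)$ for its minimum degree. Following Chvátal [3], $G$ is *$t$-tough* if $|S|\ge t\,c(G-S)$ whenever $c(G-S)\ge2$. The *toughness* $\tau(G)$ of a noncomplete graph is the largest such $t$, and it is rational. A graph is *minimally $t$-tough* if $\tau(G)=t$ and $\tau(G-e)<t$ for every edge $e$.

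Every minimally $k$-connected graph has a vertex of degree $k$. Kriesell proposed an analogue for toughness.

**Kriesell's conjecture [9].** Every minimally 1-tough graph has a vertex of degree 2.

### Previous results

Katona, Soltész and Varga [7] proved that a minimally 1-tough graph on $n$ vertices has $\delta\le n/3+1$. The conjecture has been verified for claw-free, chordal, $2K_2$-free and $(K_1\cup P_4)$-free graphs, and for graphs with independence number at most 3. See [1] and the account in [4], which lists the conjecture as open in 2026.

Katona and Varga [8] conjectured more generally that every minimally $t$-tough graph has a vertex of degree $\lceil 2t\rceil$. This is known to fail for certain $t>1$:

- Zheng and Sun [10] found 4-regular counterexamples whose toughness tends to 1 from above.
- Cheng, Li and Liu [2] found further 4-regular and 6-regular counterexamples.
- Hasanvand [5] found infinite families with $\delta=3t-1$ and, by computer, examples with $\delta/t=6$. To our knowledge this is the largest ratio previously reported.

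Hasanvand [5, Section 4] conjectured that $\delta/t$ is unbounded over all minimally tough graphs. He also asked whether, for fixed $t$, the minimum degree of minimally $t$-tough graphs is bounded.

### New results

**Theorem 1.** For every sufficiently large $n$ there is a minimally 1-tough graph on $n$ vertices with minimum degree at least $n/60000$.

**Theorem 2.** For every rational $t\ge0.94$ there is a constant $C_t$ such that, for every integer $d\ge1$, some minimally $t$-tough graph has minimum degree at least $d$ and at most $C_td$ vertices.

Theorem 1 disproves Kriesell's conjecture. Together with [7], it shows that the largest minimum degree of a minimally 1-tough graph on $n$ vertices is $\Theta(n)$. Theorem 2 proves Hasanvand's conjecture and answers his question negatively for every rational $t\ge0.94$.

### Method

We start from the idea behind the DP-completeness proof of Katona, Kovács and Varga [6], an earlier form of which appears in [7]. They attach gadgets to a core graph so that the cost of deleting core vertices is exactly repaid by the components released. Toughness is then governed by the number of components left in the core. For $t\ge1$ their gadgets, obtained through weighted toughness, satisfy $c(R-Y)\le |Y|/t+1$. This is condition (G1) below. We also use their device of deleting edges until the graph becomes minimal.

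In those constructions the gadgets contain vertices of small degree. Our new ingredient is a gadget in which *every* vertex belongs to a set attaining equality in (G1). Any one vertex of such a gadget can be deleted at no net cost, but certain combinations cannot. The gadget can therefore replace an edge between two core vertices, as a *relay*. We route linearly many relays through each gadget vertex, and each of them gives that vertex an edge that cannot be removed. The proofs are self-contained.

## 2. Critical edges and gadgets

Fix a rational $t>0$. For a graph $G$ and $S\subseteq V(G)$ put
$$\sigma_G(S)=t\,c(G-S)-|S|,$$
where the graph with no vertices has no components. Thus $G$ is $t$-tough if and only if $\sigma_G(S)\le0$ whenever $c(G-S)\ge2$. An edge $e$ of a $t$-tough graph $G$ is *critical* if $G-e$ is not $t$-tough.

**Lemma 3.** Suppose that $\tau(G)=t$ and that every vertex of $G$ is incident with at least $d$ critical edges. Then $G$ has a minimally $t$-tough spanning subgraph of minimum degree at least $d$.

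*Proof.* Take an edge-minimal $t$-tough spanning subgraph. Deleting edges cannot increase toughness. So this subgraph has toughness exactly $t$ and contains every critical edge of $G$. ∎

**Definition.** Let $R$ be a graph with at least one vertex. Call $Y\subseteq V(R)$ *tight* if $\sigma_R(Y)=t$. We call $R$ a *$t$-gadget* if the following hold.

- **(G1)** $\sigma_R(Y)\le t$ for every $Y\subseteq V(R)$.
- **(G2)** Every vertex belongs to a tight set.
- **(G3)** For every vertex $x$ there is a tight set $P(x)$ such that $\sigma_R(Y)\le t-1$ whenever $Y\supseteq P(x)\cup\{x\}$.

A $t$-gadget is connected, by (G1) with $Y=\emptyset$. Each $P(x)$ is nonempty, since otherwise a tight set containing $x$ would violate (G3).

Let $H$ consist of three disjoint hexagons $C_i=v_i^0v_i^1\cdots v_i^5$, for $i\in\mathbb Z_3$, together with the three *connecting edges* $v_i^3v_{i+1}^0$.

**Lemma 4.**

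(a) $c(H-Y)\le |Y|+1$ for every $Y\subseteq V(H)$. Moreover, $c(H-Y)\le|Y|$ if $Y$ meets all three hexagons or contains two consecutive vertices of a hexagon.

(b) There are six distinct 5-element sets $Y_1,\dots,Y_6$, with union $V(H)$ and empty intersection, such that $c(H-Y_j)=6$ and $c(H-Y)\le|Y|$ for every $Y\supsetneq Y_j$.

Consequently, $H$ is a 1-gadget.

*Proof.* (a) Any two hexagons are joined by an edge, so the hexagons disjoint from $Y$ lie in a single component of $H-Y$. A hexagon containing $y\ge1$ vertices of $Y$ breaks into at most $y$ paths. It breaks into at most $y-1$ paths if two of those vertices are consecutive. Summing gives both assertions.

(b) For each $i\in\mathbb Z_3$ take the two sets
$$\{v_{i+1}^0,v_{i+1}^2,v_{i+1}^4,\;v_{i+2}^0,v_{i+2}^3\},\qquad
\{v_{i+1}^0,v_{i+1}^3,\;v_{i+2}^1,v_{i+2}^3,v_{i+2}^5\}.$$
These six sets cover $V(H)$ and have empty intersection. Each contains an end of every connecting edge. Each misses one hexagon, meets another in three alternate vertices, and meets the third in two opposite vertices. Its removal therefore leaves $1+3+2=6$ components. A proper superset meets all three hexagons or contains two consecutive vertices, so (a) applies to it.

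For $t=1$, part (a) gives (G1). Part (b) gives (G2) and (G3), with $P(x)$ any $Y_j$ that does not contain $x$. ∎

## 3. The construction

Fix a rational $t>0$ and positive integers $p,q$ with $p=tq$ and $q\ge t$. Suppose that there is a $t$-gadget with at most $r$ vertices. Given an integer $d\ge1$, put
$$T=\lceil t\rceil,\quad \mu=\min\{1,t\},\quad L=2qr+1,\quad K=L^2+1,\quad m=pd+2T+2 .$$
Then
$$p\ge T,\qquad T-1<t\le T-1+\mu,\qquad q\mu\ge t. \tag{1}$$
For Theorem 1 the reader may take $t=p=q=T=\mu=1$ throughout.

A *site* is a pair $(i,j)\in\mathbb Z_K\times\{1,\dots,m\}$. First coordinates are always computed modulo $K$. To *join* two sets is to add all edges between them. We build a graph $G$ in five steps.

**Step 1: hubs.** For each site $(i,j)$ create two *hubs* $a_{i,j}$ and $b_{i,j}$. A hub $h$ is a set of $p$ new vertices $h(z)$, $z\in\mathbb Z_p$. Make the union $A$ of all $a$-hubs a clique, and make the union $B$ of all $b$-hubs a clique.

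The hubs $w=a_{0,1}$ and $w'=a_{0,2}$ are *special*. All other $a$-hubs are *ordinary*. The ordinary hubs $a_{i,j}$ with $3\le j\le 2T+2$ are called *seeds*.

**Step 2: gadgets.** Add $2Kmq-1$ disjoint $t$-gadgets, each with at most $r$ vertices. They need not be isomorphic. Assign *owners* so that each hub owns $q$ gadgets, one gadget is owned by both $w$ and $w'$, and every other gadget has exactly one owner. Join each hub to the gadgets it owns.

Place each gadget at the site of its owner, with the shared gadget at $(0,1)$. A site has at most $2qr=L-1$ gadget vertices. Give them distinct *labels* from $\{1,\dots,L-1\}$.

**Step 3: relays.** For each gadget vertex $x$, say with label $k$ at site $(i,j)$, do the following.

- Join the hub $b=b_{i-k,\,j}$ to the set $P(x)$ in the gadget containing $x$.
- For every ordinary hub $a$ with first index $i+kL$, add the edge $a(0)x$.

Each such pair $(a,b)$ is called *relayed*, with *relay* $x$.

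**Step 4: edges at the special hubs.** In each gadget $D$ owned by a seed, choose a vertex $x_D$. Join $w$ to $\{x_D\}$, and join $w'$ to $P(x_D)$.

**Step 5: links.** For every pair of hubs $a=a_{i,j}$ and $b=b_{i',j'}$, add the edges $a(z)b(z)$ for

- $z=1,\dots,T-1$, if $(a,b)$ is relayed;
- $z=j+j',\dots,j+j'+T-1\pmod p$, otherwise.

These edges are the *links* of the pair. They form a matching of size $T-1$ or $T$, respectively.

This completes $G$. There are no edges between distinct gadgets. We say that a hub *touches* a gadget if some edge runs between them.

**Lemma 5.**

(a) If a hub $h$ does not own a gadget $D$, then some tight set of $D$ contains all neighbours of $h$ in $D$.

(b) Let $(a,b)$ be relayed, with relay $x$ in the gadget $D$. Then $D$ is the only gadget touched by both hubs, and $a(0)x$ is the only edge between $a$ and $D$.

(c) If $\max\{j,j'\}>2T+2$, then $a_{i,j}$ and $b_{i+1,j'}$ touch no common gadget.

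*Proof.* Give the hub–gadget edges of Step 2 *type* $0$. Give the edges added for $x$ in Step 3 the label of $x$ as their type. Let $D$ be a gadget at site $(i,j)$. By construction:

- an edge of type $\kappa$ between $D$ and an ordinary hub $a_{i',j'}$ satisfies $i'=i+\kappa L$;
- an edge of type $\lambda$ between $D$ and a hub $b_{i'',j''}$ satisfies $i''=i-\lambda$ and $j''=j$.

The numbers $\kappa L+\lambda$ with $0\le\kappa,\lambda\le L-1$ are distinct modulo $K$, and none is congruent to $-1$.

(a) If $h$ is not special, then $h$ and the site of $D$ determine the type of any edge between $h$ and $D$. So the neighbourhood of $h$ in $D$ is empty, a single vertex, or one set $P(x)$. By Step 4 the same holds for special hubs. Now use (G2) and the tightness of $P(x)$.

(b) Suppose that an ordinary hub $a_{i',j'}$ and a hub $b_{i'',j''}$ touch a common gadget, by edges of types $\kappa$ and $\lambda$. Then
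$$i'-i''\equiv\kappa L+\lambda\pmod K. \tag{2}$$
So the two hubs determine $\kappa$, $\lambda$ and the site $(i''+\lambda,j'')$ of that gadget. For a pair with relay $x$, both types equal the label of $x$, and the site is that of $x$. Hence all the edges in question were added for $x$ in Step 3.

(c) If $a_{i,j}$ is ordinary, a common gadget would give $\kappa L+\lambda\equiv-1$ in (2), which is impossible. If $a_{i,j}$ is special, then $j'>2T+2$. A special hub touches only gadgets whose sites have second coordinate at most $2T+2$. The hub $b_{i+1,j'}$ touches only gadgets whose sites have second coordinate $j'$. ∎

## 4. Toughness and critical edges of $G$

### 4.1 A counting identity

Let $G'$ be either $G$, or $G$ with one edge from Step 3 or Step 5 deleted. Fix $S\subseteq V(G)$.

A hub is *dead* if it is contained in $S$, and *alive* otherwise. A gadget is *held* if at least one of its owners is alive, and *loose* otherwise. Let $f(D)$ be the number of components of $G'-S$ contained in the gadget $D$. If $D$ is held, then $f(D)=0$.

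Define *losses* by
$$
\begin{aligned}
\ell(h)&=|S\cap h| &&\text{for an alive hub }h,\\
\ell(D)&=|S\cap D| &&\text{for a held gadget }D,\\
\ell(D)&=t-t f(D)+|S\cap D| &&\text{for a loose gadget }D.
\end{aligned}
$$
For a loose gadget we can rewrite the loss as
$$\ell(D)=\bigl(t-\sigma_D(S\cap D)\bigr)+t\bigl(c(D-S)-f(D)\bigr). \tag{3}$$
The first term is nonnegative by (G1). The second is $t$ times the number of components of $D-S$ that have a neighbour in $(A\cup B)\setminus S$. So all losses are nonnegative. Let $\Lambda$ be their sum.

Let $\eta$ be the number of components of $G'-S$ that meet $A\cup B$. Since $A$ and $B$ are cliques, $\eta\le2$. Let $\varepsilon=1$ if both $w$ and $w'$ are alive, and let $\varepsilon=0$ otherwise.

**Lemma 6.** $\sigma_{G'}(S)=t(\eta-1+\varepsilon)-\Lambda$.

*Proof.* Suppose that $u$ hubs are dead. Then $q(2Km-u)-\varepsilon$ gadgets are held, so $qu-1+\varepsilon$ are loose. Also
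$$c(G'-S)=\eta+\sum_{D\text{ loose}}f(D).$$
A loose gadget contributes $tf(D)-|S\cap D|=t-\ell(D)$ to $\sigma_{G'}(S)$. The dead hubs contain $pu$ vertices of $S$. All remaining vertices of $S$ are counted by the losses of alive hubs and held gadgets. Therefore
$$\sigma_{G'}(S)=t\eta+t(qu-1+\varepsilon)-pu-\Lambda .$$
The lemma follows from $p=tq$. ∎

### 4.2 The graph is $t$-tough

**Lemma 7.** $G$ is $t$-tough.

*Proof.* Take $G'=G$ and a set $S$ with $c(G-S)\ge2$. We must show that $\sigma_G(S)\le 0$. By Lemma 6 this is equivalent to $\Lambda\ge t(\eta-1+\varepsilon)$. We use the following observation twice.

> $(*)$ Let $x$ be a vertex of a loose gadget $D$. If every vertex of $P(x)\cup\{x\}$ has a neighbour in $(A\cup B)\setminus S$, then $\ell(D)\ge\mu$.

Indeed, if $P(x)\cup\{x\}\subseteq S$, then the first term of (3) is at least 1 by (G3). Otherwise the second term is at least $t$.

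**Case 1: $\varepsilon=0$.** There is nothing to prove unless $\eta=2$, in which case we need $\Lambda\ge t$. The sets $A\setminus S$ and $B\setminus S$ are then nonempty and lie in different components. Choose an alive $a$-hub $a$ and an alive $b$-hub $b$. Every link between them has an end in $S$. If $(a,b)$ is not relayed, this gives $\ell(a)+\ell(b)\ge T\ge t$.

Suppose that $(a,b)$ is relayed, with relay $x$ in the gadget $D$. The links account for $T-1$ vertices of $S$ in $a\cup b$, none of which is $a(0)$. By (1), it suffices to find a further loss of at least $\mu$.

- If $a(0)\in S$, this vertex gives a further loss of 1.
- If $a(0)\notin S$ and $D$ is loose, then $\ell(D)\ge\mu$ by $(*)$.
- If $a(0)\notin S$ and $D$ is held, then $S$ meets $D$. Otherwise the connected graph $D$ would connect $a(0)$ to $b\setminus S$. Hence $\ell(D)\ge1$.

**Case 2: $\varepsilon=1$.** Now $\eta\in\{1,2\}$, and we need $\Lambda\ge t\eta$. The hub losses alone total at least $t(\eta-1)$. Indeed, if $\eta=2$, then $S$ meets each of the $T$ links between $w$ and an alive $b$-hub.

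Suppose that some seed is dead. Its $q$ gadgets are loose, and each has loss at least $\mu$ by Step 4 and $(*)$. Thus $\Lambda\ge t(\eta-1)+q\mu\ge t\eta$.

We may therefore assume that all seeds are alive. If, for some $i$, all $2T$ seeds with first index $i$ meet $S$, then $\Lambda\ge2T\ge t\eta$.

In the remaining situation, for every $i$ some seed with first index $i$ is disjoint from $S$. By Step 3, every gadget vertex then has a neighbour in $A\setminus S$. Hence $c(G-S)=\eta$, and so $\eta=2$. It follows that $S$ meets every edge between $A$ and $B$. For distinct $b$-hubs $b$ and $b'$, the links of $(w,b)$ and $(w',b')$ are $2T$ disjoint such edges. Thus $|S|\ge2T\ge t\,c(G-S)$. ∎

### 4.3 Every vertex has many critical edges

**Lemma 8.** $\tau(G)=t$, and the following edges of $G$ are critical:

(i) the edge $a(0)x$, for every relayed pair $(a,b)$ with relay $x$;

(ii) every link of a pair $(a,b)$ whose two hubs touch no common gadget.

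*Proof.* Fix a $b$-hub $b$. Let $S$ consist of all other hubs and, in each gadget not owned by $b$, a tight set containing the neighbours of $b$. Such sets exist by Lemma 5(a). Then $\eta=1$ and $\varepsilon=0$, and $\Lambda=0$ by (3). So $\sigma_G(S)=0$. A tight set leaves at least one component of its gadget, so $c(G-S)\ge2$. With Lemma 7 this gives $\tau(G)=t$.

Now let $e$ be an edge as in (i) or (ii), belonging to the pair $(a,b)$, and put $G'=G-e$. A pair as in (ii) is not relayed. So in both cases exactly $T-1$ links between $a$ and $b$ remain in $G'$. Moreover, no gadget is touched in $G'$ by both $a$ and $b$. In case (i) this follows from Lemma 5(b).

Let $S$ consist of:

- all hubs other than $a$ and $b$;
- the ends in $a$ of the $T-1$ remaining links between $a$ and $b$;
- in each gadget $D$ owned by neither $a$ nor $b$, a tight set containing all $G'$-neighbours of $a\cup b$ in $D$.

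These tight sets exist by Lemma 5(a), because at most one of the two hubs touches $D$ in $G'$.

Since $p\ge T$, the alive hubs are exactly $a$ and $b$. In particular, $\varepsilon=0$. Held gadgets are disjoint from $S$, and both terms of (3) vanish for loose gadgets. Hence $\Lambda=T-1$.

A hub touches every gadget it owns, so neither of $a,b$ touches in $G'$ a gadget owned by the other. Therefore $a\setminus S$, together with the gadgets owned by $a$, forms a component of $G'-S$ that avoids $b$. Thus $\eta=2$, and Lemma 6 gives
$$\sigma_{G'}(S)=t-(T-1)>0 .$$
As $c(G'-S)\ge2$, the graph $G-e$ is not $t$-tough. ∎

**Proposition 9.** $G$ has a minimally $t$-tough spanning subgraph of minimum degree at least $d$.

*Proof.* By Lemma 8(i), each gadget vertex is incident with at least $m-2\ge d$ critical edges.

Consider a hub vertex $a_{i,j}(z)$. Among the $pd$ consecutive integers $j'=2T+3,\dots,m$, exactly $d$ satisfy $j+j'\equiv z\pmod p$. For each of these, $a_{i,j}$ and $b_{i+1,j'}$ touch no common gadget, by Lemma 5(c). So $a_{i,j}(z)b_{i+1,j'}(z)$ is a link, and it is critical by Lemma 8(ii).

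The same argument with the hubs $a_{i-1,j'}$ gives $d$ critical edges at $b_{i,j}(z)$. Now apply Lemma 3. ∎

Taking $t=1$ and $d=3$, with every gadget a copy of $H$, already disproves Kriesell's conjecture.

## 5. Proof of Theorem 1

To obtain every large order we need a second 1-gadget. Let $H^+$ be obtained from $H$ by subdividing the edge $v_0^5v_0^0$, so that $C_0$ becomes a 7-cycle. It has 19 vertices.

The proof of Lemma 4(a) applies unchanged to $H^+$ and gives (G1). A set is tight if it misses one of the cycles $C_i$, contains no two consecutive vertices of any $C_i$, and contains an end of each connecting edge.

Let $x\in C_i$. The vertices $v_i^0$ and $v_i^3$ have no common neighbour on $C_i$. So at least one of the sets
$$\{x,v_i^0,v_{i+1}^0,v_{i+1}^3\},\qquad \{x,v_i^3,v_{i-1}^0,v_{i-1}^3\}$$
is tight, which gives (G2). The set $P(x)=\{v_{i+1}^0,v_{i+2}^0,v_{i+2}^3\}$ is tight, and $P(x)\cup\{x\}$ meets all three cycles, which gives (G3).

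Apply the construction with $t=p=q=1$ and $r=19$. Then $L=39$, $K=1522$ and $m=d+4$. There are $3044m$ hub vertices and $3044m-1$ gadgets. If $\rho$ gadgets are copies of $H^+$ and the others are copies of $H$, then
$$|V(G)|=57836\,m-18+\rho .$$

Given a large $n$, write $n+18=57836\,m+\rho$ with $0\le\rho<57836$. For $m\ge19$ we have $\rho\le3044m-1$, so this choice of gadgets is possible. Proposition 9 gives a minimally 1-tough graph on $n$ vertices with
$$\delta\ge m-4>\frac{n}{57836}-5 .$$
This is at least $n/60000$ for large $n$. ∎

## 6. Proof of Theorem 2

The graph $G$ has at most $2K(p+qr)(pd+2T+2)$ vertices. For fixed $t,p,q,r$ this is $O(d)$. By Proposition 9, it therefore suffices to find one $t$-gadget for each rational $t\ge0.94$. Lemma 4 covers $t=1$.

### 6.1 Gadgets for $t>1$

Write $t=p/q$ with positive integers $p,q$, so that $p\ge q+1$. Let $F$ be a disjoint union of $q+1$ nonempty cliques with $p$ vertices in total. Form $R$ by joining two disjoint copies $F_1,F_2$ of $F$.

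If $Y$ contains neither $V(F_1)$ nor $V(F_2)$, then $R-Y$ is connected and $\sigma_R(Y)\le t$. If $Y\supseteq V(F_1)$, then
$$\sigma_R(Y)\le t(q+1)-p-|Y\cap V(F_2)|=t-|Y\cap V(F_2)|,$$
with equality for $Y=V(F_1)$. The same holds with $F_1$ and $F_2$ exchanged. This proves (G1)–(G3), where $P(x)$ is the vertex set of the copy not containing $x$.

### 6.2 Gadgets for $0.94\le t<1$

In this range $6t-5>0$ and $t^2+31t-30>0$. Choose a large positive integer $g$ such that $tg$ is an integer, and put
$$N=(5-t)g+1,\qquad M=(6t-5)g-1 .$$
Direct calculation gives
$$t(M-4)-5M+N(6t-5)=t. \tag{4}$$
For $g$ large enough we also have $M\ge5$ and
$$tN-6M=t+6-(t^2+31t-30)g\le t. \tag{5}$$

Let $F$ consist of a $K_5$ and $M-5$ isolated vertices. Then $F$ has $M-4$ components, and no induced subgraph of $F$ has more. Form $R$ from six copies $F_1,\dots,F_6$ of $F$ and $N$ copies of $H$. Join $F_i$ to $F_j$ for all $i\ne j$. In every copy of $H$, join the set $Y_j$ of Lemma 4 to $F_j$, for $j=1,\dots,6$.

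Fix $Y\subseteq V(R)$. For a copy $H'$ of $H$, put $Y'=Y\cap V(H')$. Let $f(H')$ be the number of components of $R-Y$ contained in $H'$, and put $\gamma(H')=tf(H')-|Y'|$. Lemma 4 and the inequality $t<1$ give the following bounds.

1. In all cases $\gamma(H')\le t$.
2. If $Y'=Y_j$, then $\gamma(H')\le6t-5$.
3. If $Y'\supsetneq Y_j$, then $\gamma(H')\le(t-1)|Y'|\le6t-6$.
4. If $V(F_j)\not\subseteq Y$ and $Y'\ne Y_j$, then $\gamma(H')\le0$.

To see bound 4, we may assume by bound 3 that some vertex of $Y_j$ is not in $Y'$. Its component in $H'-Y'$ has a neighbour in $F_j-Y$. Hence $f(H')\le c(H'-Y')-1\le|Y'|$.

Let $J=\{j:V(F_j)\not\subseteq Y\}$.

- If $J=\emptyset$, then $\sigma_R(Y)\le tN-6M\le t$, by bound 1 and (5).
- If $|J|\ge2$, the remaining vertices of $F_1,\dots,F_6$ lie in one component. The sets $Y_j$ are distinct, so bound 4 applies to every copy of $H$. Hence $\sigma_R(Y)\le t$.
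- If $|J|=1$, then $\gamma(H')\le6t-5$ for every copy, by bounds 2 and 4. Hence $\sigma_R(Y)$ is at most the left side of (4), which equals $t$.

This proves (G1).

Let $Z_j$ consist of all vertices of the five graphs $F_i$ with $i\ne j$, together with $Y_j$ in every copy of $H$. By (4), $Z_j$ is tight. The sets $Z_1,\dots,Z_6$ cover $V(R)$, which proves (G2).

These six sets also have empty intersection. Given $x$, choose $j$ with $x\notin Z_j$ and put $P(x)=Z_j$. Let $Y\supseteq Z_j\cup\{x\}$. Then
$$\sigma_R(Y)\le t(M-4)-5M-|Y\cap V(F_j)|+\sum_{H'}\gamma(H'),$$
and every $\gamma(H')$ is at most $6t-5$, by bounds 2 and 3. If $x\in V(F_j)$, then $|Y\cap V(F_j)|\ge1$. Otherwise $x$ lies in a copy $H'$, and $\gamma(H')\le6t-6$ by bound 3. In either case (4) gives $\sigma_R(Y)\le t-1$. This proves (G3) and completes the proof of Theorem 2. ∎

## 7. Remaining questions

We have not optimized the constants $1/60000$ and $0.94$, and we do not know the smallest order of a counterexample to Kriesell's conjecture.

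Hasanvand's boundedness question is not settled here for $t<0.94$. Sections 3 and 4 apply to every positive rational $t$, so a single $t$-gadget would give a negative answer for that value of $t$. We do not know whether $t$-gadgets exist for all small $t$.
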